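# A short proof of the existence of embedded translating solitons with three ends and arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's theorem that every Costa-Hoffman-Meeks surface is a limit of rescaled complete embedded translating solitons of the mean curvature flow with 3 ends. The gluing construction is replaced by a continuity argument over compact pieces of the minimal surface, in which the ends are controlled by the maximum principle.

**Key Words:** Translating soliton, Costa-Hoffman-Meeks surface, bowl soliton, continuity method, maximum principle.

**AMS Subject Classification:** 53E10, 53A10

## 1 - Introduction

**1.1 - Main Result.** A surface in $\mathbb R^3$ with unit normal $N$ and mean curvature $H=\operatorname{div}N$ is a **mean curvature flow (MCF) soliton** of speed $\epsilon$ when
$$H+\epsilon\langle N,e_z\rangle=0.\tag{1.1}$$
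Under the flow, such a surface translates with velocity $\epsilon e_z$. Dilating it by the factor $\epsilon>0$ produces a soliton of unit speed.

Two classical surfaces appear in the theorem. The **Grim paraboloid**, or bowl soliton, is the unit speed soliton which is the graph of a smooth radial function $b:\mathbb R^2\to\mathbb R$ with $b(0)=0$ (see [1] and [2]). For $g\geq1$, the **Costa-Hoffman-Meeks (CHM) surface** $C_g$ is a properly embedded minimal surface of genus $g$ with 3 horizontal ends (see [9]). It is symmetric in $g+1$ equally spaced planes through the $z$-axis, and these reflections generate its group of **horizontal symmetries**.

**Theorem A.** *Let $g\geq 1$. For all sufficiently small $\epsilon>0$, there is a complete, properly embedded, unit speed MCF soliton $\Sigma_{g,\epsilon}$ of genus $g$ with 3 ends. These solitons have the following properties, for any $R=R(\epsilon)$ such that $R\to\infty$ and $\epsilon R^2\to0$ as $\epsilon\to0$.*

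*(1) $\Sigma_{g,\epsilon}\setminus(B(\epsilon R)\times\mathbb R)$ consists of three disjoint graphs over $\mathbb R^2\setminus B(\epsilon R)$. Each lies within vertical distance $O(\epsilon\log(1/\epsilon))$ of the Grim paraboloid, and converges to it smoothly over compact subsets of $\mathbb R^2\setminus\{0\}$.*

*(2) $(\epsilon^{-1}\Sigma_{g,\epsilon})\cap(B(R)\times\mathbb R)$ is the image of an embedding of $C_g\cap(B(R)\times\mathbb R)$ whose difference from the inclusion tends to zero uniformly, as does each of its derivatives.*

*(3) Every horizontal symmetry of $C_g$ preserves $\Sigma_{g,\epsilon}$.*

**Remark:** Taking $R=\epsilon^{-1/\lambda}$ with $\lambda\in\,]4,5[$ gives Theorem A of Smith [16]. Here any $\lambda>2$ will do.

**1.2 - Techniques.** Smith's proof is a gluing construction. It attaches rotationally symmetric soliton ends to $C_g$ and then corrects the resulting error. This requires asymptotic series for the ends, an invertibility theory in weighted Hölder and Sobolev spaces, and quantitative bounds for the Green's operator of the joined surface. The closest related work, by Dávila, del Pino & Nguyen [4], also uses gluing, and yields three-ended solitons of large genus.

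We use no approximate solution, no weighted space and no bound for a Green's operator. Instead, we cut $C_g$ off at a large radius $\rho$ and increase the speed from $0$ to $\epsilon$, *allowing the three boundary curves to slide vertically*. In exchange for these three degrees of freedom, we fix one point of the surface and the fluxes of two of its ends. The deformation is required to be small only over a fixed compact core. Over the ends it becomes arbitrarily large, but there the surface is a vertical graph and the maximum principle applies. We show that the deformation continues up to a speed independent of $\rho$, and we then let $\rho$ tend to infinity.

Apart from standard elliptic estimates, we use only the description of CHM surfaces by Hoffman & Meeks [9] and their non-degeneracy, proved by Nayatani [12], [13] and Morabito [11]. Smith's proof rests on the same two facts. They are stated in Appendix A. His analysis also gives rates of convergence over the core and decay rates along the ends. These are not part of Theorem A, and we do not recover them.

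Several of our tools are borrowed. Transverse fields which are vertical along the ends are used in [7], [14] and [16], and Pérez & Ros [14] study deformations of minimal surfaces through the logarithmic growths of their ends. Rotationally symmetric solitons serve as barriers in the work of Clutterbuck, Schnürer & Schulze [2]. Complete solitons are obtained as limits of compact ones by, among others, Hoffman, Martín & White [8] and Sun & Wang [17]. Proving non-degeneracy by contradiction and passage to a limit is standard (see, for example, [10]), and the use of Harnack's inequality over circles goes back at least to Gilbarg & Serrin [5].

The proof has three steps.

**A - Soliton Graphs.** In Chapter 2, we show that a soliton graph over an annulus stays close to the Grim paraboloid if it is controlled to first order along the inner circle and is nearly constant along the outer one. No knowledge of that constant is needed.

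**B - The Truncated Problem.** In Chapter 3, we set up the boundary value problem and prove compactness. We then show that solutions which are small over the core are non-degenerate, and that $C_g$ is an isolated solution of the limiting problem.

**C - Existence and Embeddedness.** In Chapter 4, we apply the continuity method and verify the conclusions of Theorem A.

**1.3 - Notation.** Let $(r,\theta)$ be polar coordinates in the horizontal plane, with unit vector fields $e_r$ and $e_\theta$. In this plane, set $B(s):=\{r\leq s\}$ and $A(s,t):=\{s\leq r\leq t\}$. The **profile** of a graph is the function defining it, and $\operatorname{osc}:=\max-\min$. The constants implicit in $\lesssim$ and $O(\cdot)$ depend at most on $g$ and on the order of differentiation. Throughout, $\epsilon\in[0,1]$, and $1/0:=\infty$.

## 2 - Soliton Graphs

**2.1 - The Height Estimate.** Write $W:=\sqrt{1+|Du|^2}$. The graph of $u$ is a soliton of speed $\epsilon$ when
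$$Qu:=\Delta u-\frac{D^2u(Du,Du)}{W^2}=\epsilon,\qquad\text{or equivalently}\qquad\operatorname{div}\Big(\frac{Du}{W}\Big)=\frac{\epsilon}{W}.\tag{2.1}$$
This equation involves only derivatives of $u$ and is invariant under rigid motions of the plane. Hence the difference of two solutions, and the derivatives $u_x$, $u_y$ and $u_\theta$ of one solution, satisfy linear elliptic equations without zeroth order term. Over a compact annulus, they attain their extrema on the boundary.

Set $b_\epsilon(x):=b(\epsilon x)/\epsilon$ and $b_0:=0$. Then $b_\epsilon$ solves (2.1), and $|b_\epsilon|\lesssim\epsilon r^2$ for $\epsilon r\leq1$.

**Theorem 2.1.1.** *Let $u$ solve (2.1) over $A(1,\rho)$, where $\rho<\infty$. Suppose that $|u|<1$ and $|Du|<1$ along $\{r=1\}$, and that $\operatorname{osc}_{r=\rho}u\leq1$. Then*
$$|u-b_\epsilon|\lesssim1+\log\min(r,1/\epsilon).\tag{2.2}$$

The proof uses two lemmas. The first will also give embeddedness.

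**Lemma 2.1.2.** *Let $w$ be the difference of two solutions of (2.1) over $A(1,\rho)$. If $w_r>0$ along $\{r=1\}$, then*
$$w\geq\min_{r=1}w-\operatorname*{osc}_{r=\rho}w.$$

**Proof:** The maximum of $w$ cannot be attained on the inner circle, so it is attained on the outer one. The inequality therefore holds along the outer circle. It trivially holds along the inner circle, and so it holds everywhere. $\square$

**Lemma 2.1.3.** *Every radial solution $U$ of (2.1) with $U(1)=0$ extends to $[1,\infty[$ and satisfies (2.2).*

**Proof:** The angles $\alpha:=\arctan U'$ and $\beta:=\arctan b_\epsilon'$ both solve
$$\alpha'=\epsilon-\frac{\tan\alpha}{r}.$$
For $r$ in a bounded interval, the right hand side is negative when $\alpha$ is near $\pi/2$ and positive when $\alpha$ is near $-\pi/2$. Thus $U$ exists for all $r\geq1$. The difference $d:=\alpha-\beta$ does not change sign, and
$$rd'=-(\tan\alpha-\tan\beta)=-(U-b_\epsilon)'.\tag{2.3}$$
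Since $\tan'\geq1$, we have $r|d|'\leq-|d|$, so that $|d|\leq\pi/r$.

Suppose that $\epsilon>0$. Wherever $r\geq2/\epsilon$ and $\alpha\leq\pi/4$, we have $\alpha'\geq\epsilon/2$. Since $2+3\pi/2<7$, it follows that $\alpha\geq\pi/4$ for $r\geq7/\epsilon$, and likewise for $\beta$. For such angles $\tan'\geq2$. Thus, for $r\geq 7/\epsilon$, we have $r|d|'\leq-2|d|$, and so $|d|\leq7\pi/(\epsilon r^2)$.

Integrating (2.3) by parts yields
$$(U-b_\epsilon)(r)=-b_\epsilon(1)+d(1)-rd(r)+\int_1^rd(t)\,dt,$$
and (2.2) follows from the two bounds for $d$. $\square$

**Proof of Theorem 2.1.1:** Let $U_\pm$ be the radial solutions with $U_\pm(1)=0$ and $U_\pm'(1)=\pm1$. Lemma 2.1.2, applied to $U_+-u$ and to $u-U_-$, gives $U_--2\leq u\leq U_++2$. The result follows by Lemma 2.1.3. $\square$

**2.2 - Unbounded Annuli.** Over an unbounded annulus, the height estimate has the following consequences.

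**Lemma 2.2.1.** *Let $u$ satisfy (2.1) and (2.2) over $A(1,\infty)$. For all $k\geq1$,*
$$|D^ku|\lesssim r^{-k}\log r\qquad\text{wherever } r\geq2\text{ and }\epsilon r^2\leq1.\tag{2.4}$$
*If $\epsilon=0$, then $u=h+c\log r+o(1)$ at infinity, for some constants $h$ and $c$.*

**Proof:** Let $|x|=r$ be as in (2.4). Over the unit disk, the function $y\mapsto2u(x+ry/2)/r$ is $O(r^{-1}\log r)$ and solves (2.1) with speed $\epsilon r/2\leq1/r$. The interior estimate (A.2) now gives (2.4).

If $\epsilon=0$, then $\Delta u=O(r^{-4}\log^3r)$ by (2.1) and (2.4). The function $v(y):=u(y/|y|^2)$ therefore satisfies $|\Delta v|\lesssim|\log|y||^3$ over a punctured disk about $0$. In particular, $\Delta v$ is square integrable, so its Newtonian potential is continuous. Subtracting this potential from $v$ leaves a harmonic function of at most logarithmic growth at the puncture. Such a function is a multiple of $\log|y|$ plus a function harmonic across $0$, and the expansion follows. $\square$

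## 3 - The Truncated Problem

**3.1 - The Deformation Family.** Write $C:=C_g$, and let $F_1<F_2<F_3$ be the profiles of its ends, with logarithmic coefficients $c_1<c_2<c_3$ as in (A.1). Dilating $C$ only changes $\epsilon$ and $R$ in Theorem A by constant factors. After shrinking $C$, we may thus suppose that $C\cap\{r\geq1/2\}$ is the union of the graphs of the $F_i$ over $A(1/2,\infty)$, that
$$|DF_i|<1\quad\text{and}\quad\operatorname*{osc}_{r=\rho}F_i\leq1/\rho\quad\text{for all }\rho\geq1,\tag{3.1}$$
and that the functions $u_i=F_i$ satisfy
$$|u_i|<1,\quad|Du_i|<1,\quad u_{i+1}-u_i>0,\quad\partial_r(u_{i+1}-u_i)>0\qquad\text{along }\{r=1\}.\tag{3.2}$$
From now on, the **ends** are the three components of $C\cap\{r\geq1\}$, each identified with $A(1,\infty)$. Let $K_\rho$ denote the compact surface $C\cap\{r\leq\rho\}$. We measure functions only over the **core** $K_2$, writing
$$\|f\|:=\|f\|_{C^2(K_2)}.$$
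A function is called **invariant** when it is preserved by the horizontal symmetries.

Let $N$ be a unit normal of $C$, and let $\sigma_i$ be the sign of $\langle N,e_z\rangle$ over the $i$'th end. Using a radial cut-off function, interpolate between $N$ over $K_{1/2}$ and $\sigma_ie_z$ over the $i$'th end. This gives an equivariant vector field $X$ along $C$ with $\langle X,N\rangle>0$. Define
$$E_f(p):=p+f(p)X(p).$$
Over the $i$'th end, $E_f$ parametrises the graph of
$$u_i:=F_i+\sigma_if.$$
Fix $\delta_0\in\,]0,1/3]$ so small that, whenever $\|f\|<2\delta_0$, the map $E_f$ embeds $K_2$ transversally to $X$, it sends the interior of $K_1$ into $\{r<1\}$, and (3.2) holds. Then $E_f$ is an immersion, however large $f$ may be outside the core.

Let $N_f$ be the unit normal of $E_f$ on the side of $X$, let $H_f$ be its mean curvature, and set
$$M_\epsilon(f):=-H_f-\epsilon\langle N_f,e_z\rangle.$$
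This operator is quasilinear and elliptic. Over the $i$'th end it equals $\sigma_i(\operatorname{div}(Du_i/W)-\epsilon/W)$, so *its linearisations have no zeroth order term over the ends*.

Define the **flux** of the $i$'th end by
$$\Phi_i(f):=\frac1{2\pi}\int_{r=1}\frac{\partial_ru_i}{W}\,d\theta.$$
By (A.1) and the divergence theorem, $\Phi_i(0)=c_i$. The height function of any surface has Laplacian $-H\langle N,e_z\rangle$, and integrating this over $K_1$ gives the balancing formula
$$2\pi\sum_{i=1}^3\Phi_i(f)=-\int_{K_1}H_f\langle N_f,e_z\rangle\,d\mathrm{Area}_f.\tag{3.3}$$
Fix a point $o\in\partial K_1$, and define
$$\mathcal F_\epsilon(f):=\big(M_\epsilon(f),\ f(o),\ \Phi_1(f)-c_1,\ \Phi_3(f)-c_3\big).$$

For $3\leq\rho<\infty$, let $\mathcal E_\rho$ be the space of invariant functions in $C^{2,1/2}(K_\rho)$ which are *constant on each of the three boundary curves*. The map $(\epsilon,f)\mapsto\mathcal F_\epsilon(f)$ is smooth for $f\in\mathcal E_\rho$ with $\|f\|<2\delta_0$, and takes values in $C^{0,1/2}_{\rm inv}(K_\rho)\times\mathbb R^3$.

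The derivative $D\mathcal F_\epsilon(f)$ is Fredholm of index $0$. Indeed, for large $\mu$, the Dirichlet problem for $DM_\epsilon(f)-\mu$ is uniquely solvable, and is therefore also uniquely solvable among invariant functions. The invariant Dirichlet problem for $DM_\epsilon(f)$ thus has index $0$, and we have added three dimensions to both its domain and its target.

An **$(\epsilon,\rho)$-solution** is a zero $f\in\mathcal E_\rho$ of $\mathcal F_\epsilon$ with $\|f\|\leq\delta_0$. It is smooth by elliptic regularity. For example, $0$ is a $(0,\rho)$-solution. An **$(\epsilon,\infty)$-solution** is a $C^\infty_{\rm loc}$ limit of $(\epsilon_n,\rho_n)$-solutions, where $\epsilon_n\to\epsilon$ and $\rho_n\to\infty$. It is an invariant function over $C$ with $\mathcal F_\epsilon(f)=0$ and $\|f\|\leq\delta_0$.

**3.2 - Compactness.** We first apply the results of Chapter 2 to the ends.

**Lemma 3.2.1.** *The profiles $u_i$ of any $(\epsilon,\rho)$-solution, with $\rho\leq\infty$, satisfy (2.2). If $\rho=\infty$, then in addition $u_1<u_2<u_3$ and, for all $s\geq1$,*
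$$\sup_{r\geq s}|\partial_\theta u_i|=\max_{r=s}|\partial_\theta u_i|.\tag{3.4}$$

**Proof:** Let $\rho$ be finite, so that $u_i-F_i$ is constant along $\{r=\rho\}$. By (3.1) and (3.2), Theorem 2.1.1 applies. Moreover, Lemma 2.1.2 and the maximum principle for $\partial_\theta u_i$ give
$$u_{i+1}-u_i\geq\min_{r=1}(u_{i+1}-u_i)-\frac2\rho,\qquad\max_{A(s,\rho)}|\partial_\theta u_i|\leq\max_{r=s}|\partial_\theta u_i|+O(1/\rho).$$
The case $\rho=\infty$ follows upon taking limits, since the limit still satisfies (3.2). $\square$

**Lemma 3.2.2.** *Let $f_n$ be $(\epsilon_n,\rho_n)$-solutions, with $\epsilon_n\to\epsilon$.*

*(1) If $\rho_n\to\infty$, where $\rho_n=\infty$ is allowed, then a subsequence converges in $C^\infty_{\rm loc}$ to an $(\epsilon,\infty)$-solution.*

*(2) If $\rho_n=\rho<\infty$ for all $n$, then a subsequence converges in $\mathcal E_\rho$ to an $(\epsilon,\rho)$-solution.*

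**Proof:** In the interior of $K_2$, the bound $\|f_n\|\leq\delta_0$ and the Schauder estimates give local bounds for all derivatives. Over $\{1<r<\rho_n\}$, such bounds follow from (2.2) and (A.2). The Arzelà-Ascoli theorem and a diagonal argument now give (1).

For (2), we also need bounds up to the outer circle, and these may depend on $\rho$. Let $u$ be the $i$'th profile of $f_n$. Along $\{r=\rho\}$ we have $u=F_i+t$, where the constant $t$ is bounded by (2.2). Set $\psi_\pm:=F_i+t\pm k(\rho-r)$. Then
$$Q\psi_\pm=\operatorname{Tr}(a\,D^2F_i)\mp\frac kr\,a(e_\theta,e_\theta),\qquad a:=\operatorname{Id}-\frac{D\psi_\pm\otimes D\psi_\pm}{1+|D\psi_\pm|^2}.$$
Here $0\leq a\leq\operatorname{Id}$. Also $a(e_\theta,e_\theta)\geq1/2$, because $|\langle D\psi_\pm,e_\theta\rangle|\leq|DF_i|<1$. Thus, for some large $k$ independent of $n$, we have $Q\psi_+<0$ and $Q\psi_->1$ over $A(1,\rho)$, and $\psi_-\leq u\leq\psi_+$ along its boundary.

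By the comparison principle, $\psi_-\leq u\leq\psi_+$ throughout. This bounds $Du$ along the outer circle, and (3.2) bounds it along the inner one. By the maximum principle, $Du$ is bounded over $A(1,\rho)$. The global Hölder gradient and Schauder estimates now bound all derivatives of $u$ over $A(2,\rho)$, and (2) follows. $\square$

**3.3 - Non-degeneracy.** The following result is the main step of the proof.

**Theorem 3.3.1.** *There exists $\delta\in\,]0,\delta_0]$ such that*

*(1) if $f$ is an $(\epsilon,\rho)$-solution with $\|f\|\leq\delta$, $\epsilon\leq\delta$ and $1/\delta\leq\rho<\infty$, then $D\mathcal F_\epsilon(f)$ is an isomorphism; and*

*(2) the only $(0,\infty)$-solution with $\|f\|\leq\delta$ is $f=0$.*

Both assertions reduce to the following Liouville property.

**Lemma 3.3.2.** *Let $w:C\to\mathbb R$ be smooth and invariant, with $D\mathcal F_0(0)w=0$. If, over each end, $w$ is bounded either above or below, then $w=0$.*

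**Proof:** By hypothesis, $DM_0(0)w$, $D\Phi_1(0)w$ and $D\Phi_3(0)w$ vanish. Since $C$ is minimal, differentiating (3.3) shows that $D\Phi_2(0)w$ also vanishes. Thus, over each end,
$$\operatorname{div}(PDw)=0\qquad\text{and}\qquad\int_{r=1}\langle PDw,e_r\rangle\,d\theta=0,\tag{3.5}$$
where $P$ is the derivative of $\xi\mapsto \xi/\sqrt{1+|\xi|^2}$ at $DF_i$. By (3.1), $P$ is bounded and uniformly positive definite.

We claim that $w$ is bounded over each end. To see this, we may change its sign and add a constant, and so suppose that $w>0$ there. By the scale invariance of Harnack's inequality, $\max_{r=s}w\lesssim\min_{r=s}w$ for all $s\geq2$. If $w$ were unbounded, we would therefore have $\min_{r=s}w>\max_{r=1}w$ for some $s$. Choose a regular value $t$ strictly between these two numbers. The divergence theorem over $A(1,s)\cap\{w\leq t\}$ gives
$$\int_{r=1}\langle PDw,e_r\rangle\,d\theta=\int_{A(1,s)\cap\{w=t\}}\frac{\langle PDw,Dw\rangle}{|Dw|}\,dl>0.$$
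This contradicts (3.5) and proves the claim.

Now, $DM_0(0)w=J(\langle X,N\rangle w)$, where $J$ is the Jacobi operator of $C$. Thus $\langle X,N\rangle w$ is a bounded, invariant Jacobi field. By Section A.1, it is a multiple of $\langle N,e_z\rangle$. Since $w(o)=0$ and $\langle N(o),e_z\rangle\neq0$, it vanishes. $\square$

**Proof of Theorem 3.3.1:** Suppose the contrary. There are then $(\epsilon_n,\rho_n)$-solutions $f_n$, with $\|f_n\|$, $\epsilon_n$ and $1/\rho_n$ tending to $0$, which either all violate (1) or all violate (2). By Lemma 3.2.2, we may suppose that they converge to a $(0,\infty)$-solution. This limit vanishes over $K_2$, and hence everywhere, since minimal graphs are real analytic. Thus $f_n\to0$ in $C^\infty_{\rm loc}$.

In the first case, set $\mathcal L_n:=D\mathcal F_{\epsilon_n}(f_n)$. Since this operator has index $0$, its kernel contains a non-zero element $w_n\in\mathcal E_{\rho_n}$. In the second case, set
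$$\mathcal L_n:=\int_0^1D\mathcal F_0(\tau f_n)\,d\tau\qquad\text{and}\qquad w_n:=f_n.$$
In both cases, $w_n$ is non-zero and invariant, and $\mathcal L_nw_n=0$. The first component of $\mathcal L_n$ is an elliptic operator with no zeroth order term over the ends, and its coefficients converge in $C^\infty_{\rm loc}$ to those of $DM_0(0)$. The other three components converge to those of $D\mathcal F_0(0)$ as functionals over $C^1(K_2)$.

Over each end, $w_n$ has a limit $t\in[-\infty,\infty]$ as $r\to\rho_n$. In the first case this is the boundary condition, and in the second it follows from Lemma 2.2.1 and (A.1). Set $m_n:=\max_{K_2}|w_n|$. By the maximum principle, over this end,
$$m_n+w_n\geq0\ \text{ if }t\geq0,\qquad\text{and}\qquad m_n-w_n\geq0\ \text{ if }t\leq0.\tag{3.6}$$
In particular $m_n>0$, for otherwise $w_n$ would vanish identically by the strong maximum principle. Multiply $w_n$ by a constant so that $m_n=1$. Passing to a subsequence, we may suppose that, over each end, the same alternative of (3.6) holds for all $n$.

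The non-negative solutions $1\pm w_n$ are at most $2$ over $A(1,2)$. By Harnack's inequality, the sequence $(w_n)$ is thus locally uniformly bounded. By the Schauder estimates, a subsequence converges in $C^\infty_{\rm loc}$ to an invariant function $w$ with $D\mathcal F_0(0)w=0$ and $\max_{K_2}|w|=1$. By (3.6), $w$ is bounded on one side over each end. This contradicts Lemma 3.3.2. $\square$

## 4 - Existence and Embeddedness

**4.1 - The Continuity Method.** Let $\delta$ be as in Theorem 3.3.1.

**Theorem 4.1.1.** *For all sufficiently small $\epsilon$, there exists an $(\epsilon,\infty)$-solution $f_\epsilon$ with $\|f_\epsilon\|\leq\delta$. The map $E_{f_\epsilon}$ is a proper embedding, and $f_\epsilon\to0$ in $C^\infty_{\rm loc}$ as $\epsilon\to0$.*

**Proof:** There exists $\epsilon_0\in\,]0,\delta]$ such that no $(\epsilon,\rho)$-solution with $\epsilon\leq\epsilon_0$ and $\rho\geq1/\epsilon_0$ has $\|f\|=\delta$. Otherwise, Lemma 3.2.2(1) would yield a $(0,\infty)$-solution with $\|f\|=\delta$, contradicting Theorem 3.3.1(2).

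Fix a finite $\rho\geq1/\epsilon_0$. Let $I$ be the set of all $\epsilon\in[0,\epsilon_0]$ for which there is an $(\epsilon,\rho)$-solution with $\|f\|<\delta$. This set contains $0$. It is open in $[0,\epsilon_0]$ by Theorem 3.3.1(1) and the implicit function theorem. It is closed by Lemma 3.2.2(2) and the choice of $\epsilon_0$. Hence $I=[0,\epsilon_0]$.

Now fix $\epsilon\leq\epsilon_0$ and let $\rho\to\infty$. Lemma 3.2.2(1) yields $f_\epsilon$. The same lemma, together with Theorem 3.3.1(2), shows that $f_\epsilon\to0$ as $\epsilon\to0$.

Finally, by the choice of $\delta_0$, the immersion $E_{f_\epsilon}$ embeds the interior of $K_1$ in $\{r<1\}$. By Lemma 3.2.1, it maps the ends onto three disjoint graphs over $A(1,\infty)$. It is therefore injective and proper. $\square$

**4.2 - Convergence.** It remains to extend the convergence from compact sets to the expanding sets $K_R$.

**Lemma 4.2.1.** *If $R\to\infty$ and $\epsilon R^2\to0$, then $\|f_\epsilon\|_{C^k(K_R)}\to0$ for all $k$.*

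**Proof:** By (3.3), $\sum c_i=0$. By (3.3) and (1.1), $\sum\Phi_i(f_\epsilon)=O(\epsilon)$. Since the first and third fluxes are prescribed, $\Phi_i(f_\epsilon)=c_i+O(\epsilon)$ for all three ends.

Let $u$ be the $i$'th profile of $f_\epsilon$, and let a bar denote the mean value over the circle of radius $r$. Fix $s\geq3$, and suppose that $s\leq r\leq R$ and $\epsilon R^2\leq1$. Integrating the divergence form of (2.1) over $A(1,r)$ gives
$$r\,\overline{u_r/W}=c_i+O(\epsilon r^2).$$
By (2.4), $|u_r-u_r/W|\leq|Du|^3\lesssim r^{-2}$. By (A.1), $\partial_rF_i=c_i/r+O(r^{-2})$. Hence
$$\Big|\frac{d}{dr}\,\overline{(u-F_i)}\Big|\lesssim\epsilon r+r^{-2}.$$
On the other hand, by (3.4) and (A.1),
$$|\partial_\theta(u-F_i)|\lesssim s\|f_\epsilon\|_{C^1(K_s)}+1/s.$$
Integrating the first estimate from $s$ to $r$, and the second around the circle, we obtain
$$\|f_\epsilon\|_{C^0(K_R)}\lesssim s\|f_\epsilon\|_{C^1(K_s)}+\epsilon R^2+1/s.$$
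For $k\geq1$, (2.4) and (A.1) give $|D^kf_\epsilon|\lesssim s^{-1}\log s$ over $A(s,R)$. Since $f_\epsilon\to0$ smoothly over $K_s$, the result follows upon letting first $\epsilon\to0$ and then $s\to\infty$. $\square$

**Proof of Theorem A:** Set $\Sigma_{g,\epsilon}:=\epsilon E_{f_\epsilon}(C)$. By Theorem 4.1.1, this is a properly embedded, and hence complete, soliton of unit speed. It is diffeomorphic to $C$, so it has genus $g$ and 3 ends. Property (3) holds because $f_\epsilon$ is invariant and $X$ is equivariant. Since $E_{f_\epsilon}(K_R)=E_{f_\epsilon}(C)\cap\{r\leq R\}$, property (2) follows from Lemma 4.2.1.

Outside $B(\epsilon R)\times\mathbb R$, the surface consists of the three disjoint graphs of the functions $v_i(x):=\epsilon u_i(x/\epsilon)$. By (2.2),
$$|v_i-b|\lesssim\epsilon\,(1+\log(1/\epsilon)).$$
By (A.2), the convergence $v_i\to b$ is smooth over compact subsets of $\mathbb R^2\setminus\{0\}$. This proves (1). $\square$

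## A - Standard Results

**A.1 - CHM Surfaces.** By [9], $C_g$ is a connected, properly embedded minimal surface of genus $g$, with finite total curvature and finite symmetry group. It has one planar end lying between two catenoidal ends. Outside a compact set, it is thus the union of three graphs over the exterior of a disk, whose profiles $F_1<F_2<F_3$ satisfy (see [15])
$$D^k\big(F_i-h_i-c_i\log r\big)=O(r^{-1-k})\quad\text{for all }k\geq0,\tag{A.1}$$
for constants $h_i$ and $c_1<c_2<c_3$. The horizontal symmetries preserve each end together with its upward normal, so that $N$ is equivariant.

A **Jacobi field** is a solution of $J\phi:=\Delta^{C_g}\phi+|\mathrm{II}|^2\phi=0$, where $\mathrm{II}$ is the second fundamental form.

**Theorem A.1.1** (Nayatani [12], [13] for $g\leq37$; Morabito [11] for all $g$). *The space of bounded Jacobi fields of $C_g$ has dimension $4$.*

The Jacobi fields $\langle N,e_x\rangle$, $\langle N,e_y\rangle$, $\langle N,e_z\rangle$ and $\langle N,e_z\times p\rangle$ are bounded, the last by (A.1). They are independent because the symmetry group is finite, and so they form a basis of this space. Averaging over the horizontal symmetries annihilates the first two, since the group fixes no non-zero horizontal vector. It also annihilates the last, which is odd under each reflection. Hence *every bounded, invariant Jacobi field is a multiple of $\langle N,e_z\rangle$.*

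**A.2 - Elliptic Estimates.** From [6] we use the maximum and comparison principles (Chapters 3 and 10), the Schauder theory (Chapter 6), Harnack's inequality (Chapter 8), and the interior and global Hölder gradient estimates for quasilinear equations (Chapter 13).

We also use the interior gradient estimate for graphs, in the form given in [3, Theorem 1]: if the graph of $v:B(\sqrt5s)\times[0,s^2]\to\mathbb R$ moves by mean curvature, then
$$\log|Dv|(0,s^2/8)\lesssim\big(1+s^{-1}\sup|v(\cdot,0)|\big)^2.$$
Suppose that $u$ solves (2.1) over $B(1)$, with $|u|\leq m$. Applying this estimate to translates of $v=u+\epsilon t$ bounds $Du$ over $B(1/2)$ in terms of $m$. By the Hölder gradient estimate, $Qu=\epsilon$ is then, over $B(1/4)$, a uniformly elliptic linear equation for $u$ whose coefficients have controlled Hölder norm. The Schauder estimates now give, for all $k\geq1$,
$$|D^ku(0)|\leq \kappa(k,m)\,\big(\sup|u|+\epsilon\big),\tag{A.2}$$
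where $\kappa(k,m)$ depends only on $k$ and $m$. Estimates over smaller disks follow by rescaling.

## B - Bibliography

[1] Altschuler S., Wu L. F., Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle, *Calc. Var. Partial Differential Equations*, **2**, (1994), 101–111

[2] Clutterbuck J., Schnürer O., Schulze F., Stability of translating solutions to mean curvature flow, *Calc. Var. Partial Differential Equations*, **29**, (2007), 281–293

[3] Colding T. H., Minicozzi W. P., Sharp estimates for mean curvature flow of graphs, *J. Reine Angew. Math.*, **574**, (2004), 187–195; arXiv:math/0305099

[4] Dávila J., del Pino M., Nguyen X. H., Finite topology self-translating surfaces for the mean curvature flow in $\mathbb R^3$, *Adv. Math.*, **320**, (2017), 674–729

[5] Gilbarg D., Serrin J., On isolated singularities of solutions of second order elliptic differential equations, *J. Analyse Math.*, **4**, (1955/56), 309–340

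[6] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, Classics in Mathematics, Springer-Verlag, Berlin, (2001)

[7] Hauswirth L., Pacard F., Higher genus Riemann minimal surfaces, *Invent. Math.*, **169**, (2007), 569–620

[8] Hoffman D., Martín F., White B., Translating annuli for mean curvature flow, arXiv:2308.02210

[9] Hoffman D., Meeks W. H., Embedded minimal surfaces of finite topology, *Ann. of Math.*, **131**, (1990), 1–34

[10] Mazzeo R., Pacard F., Pollack D., Connected sums of constant mean curvature surfaces in Euclidean 3 space, *J. Reine Angew. Math.*, **536**, (2001), 115–165

[11] Morabito F., Index and nullity of the Gauss map of the Costa-Hoffman-Meeks surfaces, *Indiana Univ. Math. J.*, **58**, (2009), 677–707; arXiv:0806.1836

[12] Nayatani S., Morse index of complete minimal surfaces, in *The problem of Plateau*, World Scientific, (1992), 181–189

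[13] Nayatani S., Morse index and Gauss maps of complete minimal surfaces in Euclidean 3-space, *Comment. Math. Helv.*, **68**, (1993), 511–537

[14] Pérez J., Ros A., The space of properly embedded minimal surfaces with finite total curvature, *Indiana Univ. Math. J.*, **45**, (1996), 177–204

[15] Schoen R., Uniqueness, symmetry, and embeddedness of minimal surfaces, *J. Differential Geom.*, **18**, (1983), 791–809

[16] Smith G., On complete embedded translating solitons of the mean curvature flow that are of finite genus, *Anal. PDE*, **17**, (2024), 1175–1236; arXiv:1501.04149

[17] Sun A., Wang Z., On mean curvature flow translators with prescribed ends, arXiv:2301.08224
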